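# A short proof of Le Roux's quarter-turn index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux attached to an isolated fixed point of a surface homeomorphism, of index different from 1, a cyclic word in four arrows. This word is a conjugacy invariant and refines the Poincaré–Lefschetz index. We prove his theorem, including the description by Reeb components and the extension to index 1, from Franks' lemma and elementary topology.

## 1. The theorem

Let $h$ be an orientation-preserving homeomorphism of $\mathbb C$ whose only fixed point is $0$. Write $\operatorname{ind}h$ for its index, and put $A=\mathbb C\setminus\{0\}$. The following definitions are from [4].

A set $E$ is *free* if $h(E)\cap E=\emptyset$. The *length* of a path or loop in $A$ is the least number of free subpaths into which it can be cut. The *module* $d=d(h)$ is the least length of a loop of degree 1. A *geodesic* is a Jordan curve of degree 1 cut into $d$ free arcs $\gamma_k$, where $\gamma_k$ runs from the *vertex* $x_k$ to $x_{k+1}$.

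Let $F,G$ be disjoint, closed, connected, invariant subsets of $A$, each accumulating on both $0$ and $\infty$. Let $O(F,G)$ be the region running counterclockwise from $F$ to $G$. It is the projection of the region between a lift of $F$ and the next lift of $G$ in the universal cover. The pair $(F,G)$ is a *Reeb component* of *sign* $\varepsilon=\pm1$ if, for all open sets $P,Q$ meeting $F,G$ respectively,
$$h^{\varepsilon n}(P)\cap Q\cap O(F,G)\neq\emptyset\quad\text{for some }n>0 .$$
It is *minimal* if neither of its *borders* $F,G$ has a proper closed connected subset accumulating on both $0$ and $\infty$.

**Theorem (Le Roux [4]).** *Suppose that $\operatorname{ind}h\ne1$, or that $d\ge4$. Then $d\ge2$, every $x\in A$ has backward and forward limits $\alpha(x),\omega(x)\in\{0,\infty\}$, and the following hold.*

**(A)** *There are exactly $d$ minimal Reeb components $(F_k,G_k)$, $k\in\mathbb Z/d$, in the cyclic order $F_1<G_1\le F_2<\dots<G_d\le F_1$. Each has a unique sign $\varepsilon_k$.*

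**(B)** *Each border $X$ contains points going from $\infty$ to $0$ (type $+1$) or points going from $0$ to $\infty$ (type $-1$), but not both. These points form a connected dense open subset of $X$; denote their limits by $\alpha(X),\omega(X)$. The points of $X$ going from $0$ to $0$ form a closed set, as do those going from $\infty$ to $\infty$. The borders $G_k$ and $F_{k+1}$ have the same type $v_k$.*

**(C)** *Geodesics exist, and each can be numbered so that the following hold.*

- *$h(\gamma_{k-1})$ meets $\gamma_k$ if and only if $\varepsilon_k=1$, and $h(\gamma_k)$ meets $\gamma_{k-1}$ if and only if $\varepsilon_k=-1$.*
- *If $\varepsilon_k=1$, then $\alpha(x_k)=\alpha(F_k)$ and $\omega(x_k)=\omega(G_k)$. If $\varepsilon_k=-1$, the same holds with $F_k$ and $G_k$ exchanged.*

**(D)** $\displaystyle \operatorname{ind}h=1+\frac14\sum_{k\in\mathbb Z/d}v_k(\varepsilon_k-\varepsilon_{k+1}).$

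Write $\varepsilon_k=+1,-1$ as $\rightarrow,\leftarrow$, and $v_k=+1,-1$ as $\uparrow,\downarrow$. Le Roux's cyclic word is
$$\mathbf M(h)=(\varepsilon_1v_1\cdots\varepsilon_dv_d).$$
By (A) and (B), it is invariant under orientation-preserving conjugacy. By (C), it can be read on any geodesic. The sum in (D) counts the signed quarter-turns between consecutive letters. Thus the statement contains Theorems 1–4 of [4] and their extension to index 1.

**General surfaces.** The usual covering construction [4, §1] reduces these to the case above. Let $x_0$ be an isolated fixed point of an orientation-preserving homeomorphism of an oriented surface. As in [4], exclude the sphere with a single fixed point. A small circle around $x_0$ is then essential in its component of the complement of the fixed point set. The cover associated with this circle is an annulus, one end of which is a copy of a punctured neighbourhood of $x_0$. The homeomorphism has a unique lift preserving that end. Filling in the puncture gives a map $h$ as above, with the same index, canonical up to conjugacy.

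### Previous work and what is new

The only earlier proof I know is Le Roux's. It relies on two long works:

- From the memoir [2] it takes the canonical lift, the partial index, and the theorem on attracting and repelling croissants, proved with the brick decompositions of Le Calvez and Sauzet.
- From the 86-page paper [3] it takes the existence, uniqueness and border dynamics of Reeb components of Brouwer homeomorphisms.

It also needs a local-to-global theorem for geodesics and a construction of Brouwer lines. The later papers [5, 6, 7] study related indices by other methods.

What is new here is the proof, which uses no result of [2, 3, 4]. Its main device is to take the *median* of a height function along an orbit segment (Lemma 6). This gives both the border dynamics and the existence of Reeb components. The components are constructed before any geodesic is lifted, so no local-to-global theorem is needed. The index formula becomes a direct winding number computation, with no bricks or Brouwer lines.

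I keep several of Le Roux's ideas: measuring distance by free paths, finding borders in the frontiers of balls, choosing a lift that respects freeness, and passing to a double cover. Inflating a disc until it touches its image is classical in Brouwer theory. Step 1 of Proposition 3 adapts Hopf's secant homotopy.

## 2. Tools

The only dynamical input is the following.

**Franks' lemma** [1]. *Let $f$ be an orientation-preserving homeomorphism of the plane, and let $D_i$, $i\in\mathbb Z/m$, $m\geq1$, be pairwise disjoint free open topological discs. If each $D_i$ has a positive iterate meeting $D_{i+1}$, then $f$ has index 1 along some Jordan curve.*

Such a cycle of discs is therefore impossible for $h$ when $\operatorname{ind}h\ne1$. It is also impossible for a *Brouwer homeomorphism*, meaning an orientation-preserving homeomorphism of the plane without fixed points. A free compact set has a free neighbourhood, and a free arc has a free disc neighbourhood. Hence, for a Brouwer homeomorphism, **a free path-connected set is disjoint from all its other iterates**.

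We also use the theorems of Schoenflies and Baire, and two standard facts.

- **(T1)** If neither of two disjoint closed subsets of the plane separates two given points, then their union does not (Phragmén–Brouwer).
- **(T2)** If no component of a compact set $Y$ meets both of the closed sets $E_1,E_2$, then $Y=Y_1\sqcup Y_2$ with $Y_i$ compact and $Y_1\cap E_2=Y_2\cap E_1=\emptyset$. Consequently, a continuum in a closed connected unbounded set $X$ is strictly contained in continua of $X$ arbitrarily close to it. See [8, Chapter V].

For a Brouwer homeomorphism $H$, let $\rho(x,y)$ be the least $H$-length of a path from $x$ to $y$.

**Lemma 1.** *$\rho(x,H^ny)\le\max(2,\rho(x,y))$ for all $n\in\mathbb Z$.*

*Proof.* First suppose that $x,y$ lie in different orbits and are joined by a free path. In suitable coordinates they lie inside a free closed round disc. Inflate it until it first touches its image. This gives a free open disc $D$ and a point $u$ with $u,Hu\in\partial D$. The disc $D$ meets every orbit at most once and misses the orbit of $u$.

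Choose disjoint arcs $\eta_1$ from $x$ to $Hu$ and $\eta_2$ from $u$ to $y$, lying in $D$ except for $Hu$ and $u$. Then $\eta_1\cup H\eta_2$ meets every orbit at most once, so it is a free path from $x$ to $Hy$. By symmetry and induction, $x$ is joined by a free path to every $H^ny$.

In general, cut a path from $x$ to $y$ into $\max(2,\rho(x,y))$ free pieces. Move the last cut point slightly off the orbit of $y$, and apply the first case to the last piece. ∎

Splitting a loop of length $l$ at a double point gives two loops whose lengths have sum at most $l+2$. Each has length at most $l$, because two parts of the same free piece can be merged.

**Lemma 2.** *Every essential loop in $A$ has length at least $d$, and geodesics exist.*

*Proof.* Take a polygonal essential loop of least length $l$, and view its image as a finite graph having the cut points among its vertices. Among the essential loops made of at most $l$ free edge-paths in this graph, take one with fewest edges. It has no double point, since otherwise we could split it and keep an essential part. So it is a Jordan curve, of degree $\pm1$. ∎

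## 3. A good lift

Assume from now on the hypothesis of the Theorem. Let $\Pi(z)=e^{2\pi iz}$ be the universal covering of $A$, and let $\tau(z)=z+1$. The lifts of $h$ are Brouwer homeomorphisms commuting with $\tau$.

**Proposition 3.** *Some lift $H$ satisfies*
$$\rho(z,z+2q)\ge2|q|+2\qquad(z\in\mathbb C,\ q\in\mathbb Z\setminus\{0\}).\tag{1}$$

*Proof.* **Step 1: reduction to module at least 4.** We first show that $d\le3$ and $\operatorname{ind}h\ne1$ force $\operatorname{ind}h\in\{0,2\}$.

Take an essential Jordan curve $\gamma$ cut into three free arcs. No vertex maps to a vertex, so after a perturbation the images and preimages of the vertices lie off $\gamma$. Thicken the open arcs into disjoint free discs. By Franks' lemma, the arcs can be numbered so that $h\gamma_i$ meets $\gamma_j$ only if $i<j$. Any numbering of three arcs follows one of the two orientations of $\gamma$. Parametrizing accordingly, we get
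$$h\gamma(t)-\gamma(s)\ne0\qquad(0\le s\le t\le1).$$
The winding number of this vector along the diagonal is $\deg\gamma\cdot\operatorname{ind}h$. It equals the sum of those along the other two sides of the triangle. These are the winding numbers of $h\gamma$ about $\gamma(0)$ and of $\gamma$ about $h\gamma(0)$, and each is $0$ or $\deg\gamma$. This proves the assertion.

If $d\ge4$, put $g=h$ and $T=\tau$. Otherwise put $T=\tau^2$, and let $\pm g$ be the two lifts of $h$ under $z\mapsto z^2$. They are odd maps, so their indices are odd. The identity
$$h(z^2)-z^2=(g(z)-z)(g(z)+z)$$
shows that these indices add up to $2\operatorname{ind}h\ne2$. Choose $g$ with index different from 1. By the assertion above, applied to $g$, we have $d(g)\ge4$.

In both cases $g$ acts on $\mathbb C/T$, and its lifts $H_j=T^jH_0$ are lifts of $h$.

**Step 2: for some $H=H_j$, all $H$-free paths project to $g$-free paths.** Call a set *very free* if it is free for every $H_j$, that is, if its projection is $g$-free. Call a path *almost free* if all its proper subpaths are very free. We use the following observation.

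$(*)$ An almost free path and two very free paths cannot together project to an essential loop.

Indeed, a short initial part of the almost free path could be absorbed into the preceding piece, giving length at most 3.

Define the positive continuous functions
$$r_j(x)=\min_y\max(|y-x|,|H_jy-x|),\qquad r=\min_jr_j .$$
Since $r_j\to\infty$ locally uniformly as $|j|\to\infty$, the closed sets $\{r_j=r\}$ form a locally finite cover of $\mathbb C$. Let $D$ be the closed disc with centre $x$ and radius $r(x)$. Its interior is very free. So if $y,H_jy\in D$, both points lie on $\partial D$. Hence the radii of $D$ are very free and its chords are almost free.

Suppose that $r_i(x)=r_j(x)=r(x)$ with $i\ne j$. Choose $y,H_iy,y',H_jy'\in D$. The chord $[y,y']$ followed by $H_j^{-1}[H_jy',H_iy]$ joins $y$ to $T^{i-j}y$. Halving one chord contradicts $(*)$. The sets $\{r_j=r\}$ are therefore disjoint, so one of them is all of $\mathbb C$. Let $H$ be the corresponding lift. Every $x$ is then joined to $Hx$ by two very free paths, namely $[x,Hy]$ and $H[y,x]$, where $y,Hy\in D$.

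If an $H$-free path were not very free, it would contain a minimal subpath that is not very free. That subpath is almost free and joins some $x$ to $T^iHx$, with $i\ne0$. Together with the two paths joining $x$ to $Hx$, it contradicts $(*)$.

**Step 3: growth.** A loop in $\mathbb C/T$ of degree $q\ne0$ has $g$-length $l\ge2|q|+2$. We prove this by induction on $l$. It is clear for $|q|=1$. If $|q|\ge2$, a lift of the loop joins $z$ to $T^qz$, so it is not free for the Brouwer homeomorphism $T$. The loop therefore splits into loops of degrees $\pm1$ and $q\mp1$. The first has length at least 4, so the second has length at most $l-2$. Thus $l-2\ge2(|q|-1)+2$.

By Step 2, $\rho(z,T^qz)\ge2|q|+2$, which implies (1). ∎

Fix this $H$. In the cover, "free" and "invariant" now refer to $H$. Put $\operatorname{Orb}E=\bigcup_{n\in\mathbb Z}H^nE$. A *band* is a set $\{|\operatorname{Im}z|\le C\}$. By periodicity, each $H^n-\mathrm{id}$ is bounded on each band.

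**Lemma 4.**

1. *A path is free if and only if its projection to $A$ is free.*
2. *In a given band, pairs of points with $\rho\le2$ are at bounded Euclidean distance. In particular, if $E$ is free and path-connected, then $\operatorname{Orb}E$ meets each band in a bounded set.*
3. *The number of visits of an orbit to a given band is bounded independently of the orbit.*

*Proof.* If a free path joined $z$ to $Hz+q$ with $q\ne0$, two free paths would join $z$ to $H^2z+2q$. Lemma 1 would give $\rho(z,z+2q)\le2$, contrary to (1). This proves the nontrivial implication in 1.

Every point of a band is at bounded $\rho$-distance from a nearest even integer. So (1) gives the first assertion of 2, and Lemma 1 gives the second.

By 2, the visits of an orbit to a band lie, up to an integer translation, in a fixed compact set. Cover that set by finitely many free discs. Each is visited at most once, which proves 3. ∎

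The map $H$ preserves the two ends $N$ ($\operatorname{Im}z\to+\infty$) and $S$ ($\operatorname{Im}z\to-\infty$), which correspond to $0$ and $\infty$. By part 3, every orbit has limits $\alpha,\omega\in\{N,S\}$.

## 4. Walls and the median

A set *contains the far left* if, in each band, it contains all points of sufficiently negative real part. It *misses the far left* if its complement contains the far left. We use the same terms on the right.

A closed set $X$ is *narrow* if it meets each band in a compact set. Then $L(X)$ and $R(X)$ denote the components of its complement containing the far left and the far right. We say that $X$ *separates* if they differ. Equivalently, $X$ meets every *road*, that is, every path $\ell:\mathbb R\to\mathbb C$ with $\ell(t)=t$ for large $|t|$. A point is *above* a road if it lies in the complementary component containing an upper half-plane; *below* is defined likewise.

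A *wall* is a narrow invariant separating set $X$ with $X=\partial L(X)=\partial R(X)$. If an open set $P$ meets a wall $X$, then some road meets $X$ only inside $P$. Hence no proper closed subset of a wall separates, and walls are connected by (T1). Since it meets every road, a wall accumulates on both $N$ and $S$.

A *left domain* is a connected invariant open set that contains the far left and misses the far right. *Right domains* are defined symmetrically, and the next lemma has a symmetric version for them.

**Lemma 5.** *The frontier of a left domain $U$ contains a wall $X$, called the wall of $U$, such that $R(X)$ misses $\overline U$. Every closed separating subset of $\partial U$ contains $X$.*

*Proof.* Let $V$ be the component of $\mathbb C\setminus\overline U$ containing the far right, and put $X=\partial V\subset\partial U$. Then $R(X)=V$ and $U\subset L(X)$, so $X$ is a wall. A closed subset of $\partial U$ omitting a point $z\in X$ misses the connected set $U\cup\{z\}\cup V$, so it does not separate. ∎

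Let $K_C^+$ be the set of points whose whole orbit lies in $\{\operatorname{Im}\ge-C\}$. Define $K_C^-$ in the same way using $\{\operatorname{Im}\le C\}$.

**Lemma 6 (median lemma).** *Given a road $\ell$ and $C>0$, there are an integer $\nu$ and a continuous function $\mu:\mathbb C\to\mathbb R$ such that:*

- *$\mu>0$ on $K_C^+$ and on some upper half-plane;*
- *$\mu<0$ on $K_C^-$ and on some lower half-plane;*
- *$\{\mu=0\}\subset\bigcup_{|n|\le\nu}H^n\ell$.*

*Proof.* Put $\psi=\operatorname{dist}(\cdot,\ell)$ above $\ell$, and $\psi=-\operatorname{dist}(\cdot,\ell)$ elsewhere. Let $\nu$ bound the number of visits of an orbit to a band containing both $\ell$ and $\{|\operatorname{Im}|\le C\}$. Define $\mu(z)$ to be the median of the $2\nu+1$ numbers $\psi(H^nz)$, $|n|\le\nu$.

If $z\in K_C^+$, at most $\nu$ of these numbers fail to be positive. If $\operatorname{Im}z$ is large, all are positive. The negative case is symmetric. The last assertion holds because the median is one of the numbers. ∎

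**Proposition 7.** *A wall $X$ contains points going from $S$ to $N$ or points going from $N$ to $S$, but not both. These points form a connected dense open subset $X^\circ$ of $X$. The sets $X_N$ and $X_S$ of points of $X$ going from $N$ to $N$ and from $S$ to $S$ are closed.*

*Proof.* **Density.** The wall is covered by the countably many closed sets
$$\{z\in X:\ a\operatorname{Im}H^{-n}z\ge-C,\ \ b\operatorname{Im}H^nz\ge-C\ \text{ for all }n\ge0\},$$
where $a,b=\pm1$ and $C\in\mathbb N$. By Baire's theorem, every open set meeting $X$ contains an open disc $P$ such that $E=X\cap P$ is nonempty and lies in one of these sets.

Apply Lemma 6 to this $C$ and a road meeting $X$ only in $P$. Then
$$Z:=X\cap\{\mu=0\}\subset\bigcup_{|n|\le\nu}H^nE,$$
and $Z\ne\emptyset$ because $X$ is connected. If $a=b$, then $Z$ lies in $K_C^+$ or $K_C^-$, which is impossible. So $a\ne b$, and the points with $\alpha\ne\omega$ are dense in $X$.

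**Direction.** Say $a=-1$ and $b=1$; otherwise replace $H$ by $H^{-1}$. For large $n$, the set $H^nZ$ lies in $\{\operatorname{Im}\ge-C\}$. Its accumulation set as $n\to+\infty$ is invariant, so it lies in $K_C^+$ and misses the compact set $X\cap\{\operatorname{Im}\ge-C,\ \mu\le0\}$. Thus $\mu>0$ on $H^nZ$ for all large $n$. Similarly $\mu<0$ on $H^{-n}Z$ for all large $n$.

For such $n$, both inequalities are strict at every point of
$$\{z\in X:\ \mu(z)\ge0\ge\mu(H^nz)\}.$$
This set is therefore open and closed in $X$. It omits the high points of $X$, so it is empty. Consequently, on $X$,
$$\mu(z)\ge0\ \Rightarrow\ \omega(z)=N,\qquad \mu(z)\le0\ \Rightarrow\ \alpha(z)=S .$$
No point of $X$ goes from $N$ to $S$. Moreover $\omega(z)=N$ exactly when $\mu>0$ at some iterate of $z$, which is an open condition on $X$. Likewise $\alpha(z)=S$ is an open condition. So $X^\circ$ is open, and $X_N,X_S$ are closed.

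**Connectedness.** Suppose that $X_N$ has a compact component $K$. It cannot be invariant, so it is free and has a free connected open neighbourhood $P$. By (T2), there is a continuum $K'$ with $K\subsetneq K'\subset X\cap P$. It contains points with $\alpha=N$ and points with $\alpha=S$. So $H^{-n}K'$ meets any given road for large $n$. For a road meeting $X$ only in $P$, this contradicts the freeness of $P$.

Since $\mu>0$ on $X_N$, every component of $X_N$ therefore accumulates on $N$. Likewise every component of $X_S$ accumulates on $S$.

Now suppose $X^\circ=V_1\sqcup V_2$, with each $V_i$ nonempty and open in $X$. Take a road $\ell_i$ meeting $X$ only in $V_i$. The indicator of being above $\ell_i$ is continuous on the closed set $X\setminus V_i$. Both indicators equal 1 on $X_N$ and 0 on $X_S$. They glue to a nonconstant continuous map $X\to\{0,1\}$, a contradiction. ∎

## 5. Reeb pairs

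For walls $X,Y$, the following conditions are equivalent, because each side of a wall is connected and has the wall as its frontier:
$$Y\cap L(X)=\emptyset,\qquad L(X)\subset L(Y),\qquad X\cap R(Y)=\emptyset,\qquad R(Y)\subset R(X).$$
They define a partial order $X\le Y$. Disjoint walls are comparable. We never have $\tau X\le X$, since $\tau L(X)\subset L(X)$ is incompatible with $L(X)$ missing the far right.

Write $p\leadsto q$ if, for all neighbourhoods $P,Q$ of $p,q$, the set $H^nP$ meets $Q$ for infinitely many $n>0$. This relation is closed. If $p\leadsto q$, then no free path contains both points, and Franks' lemma excludes $q\leadsto p$.

A *Reeb pair* is a pair of walls $F\le G$ such that either $p\leadsto q$ for all $(p,q)\in F\times G$ (sign $+1$), or $q\leadsto p$ for all $(p,q)\in F\times G$ (sign $-1$). The two walls are disjoint, so $F\subset L(G)$ and $G\subset R(F)$. The *inside* of the pair is $O=R(F)\cap L(G)$.

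No free path meets both $F$ and $G$. This has the following consequence.

$(**)$ If a path from $L(F)$ to $R(G)$ is cut into free pieces, then some cut point lies in $O$.

Indeed, the first piece meeting $G$ starts in $L(G)$ and lies in $R(F)$.

The next lemma is the heart of the proof.

**Lemma 8.** *Let $W$ be a right domain, and let $B$ be the set of points joined to $W$ by a free path. If $B$ misses the far left, then there are a Reeb pair $(F,G)$ with $W\subset R(G)$ and a free path from $L(G)$ to $W$.*

*Proof.* The set $B$ is a right domain. Let $F\subset\partial B$ be its wall, so that $L(F)$ misses $\overline B$. For any set $E$, let $\Lambda(E)$ be the closed invariant set of points all of whose neighbourhoods meet $H^nE$ for infinitely many $n\in\mathbb Z$.

Let $P$ be a free open round disc meeting $F$. It misses $W$, since $F$ misses $B$. Hence $U_P=L(F)\cup\operatorname{Orb}P$ is a left domain disjoint from $W$. Let $G_P$ be its wall. The iterates of $P$ are open and disjoint, so
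$$J_P:=\Lambda(P)\cap\overline B\subset\partial U_P .$$

**Claim.** *$J_P$ separates.*

Assume this for now. Lemma 5 gives $G_P\subset J_P$. If $P'\subset P$ is another such disc, then $G_{P'}\subset J_{P'}\subset\partial U_P$. Lemma 5 gives $G_P\subset G_{P'}$, so these walls are equal. Since $F$ is connected, $G_P$ is a wall $G$ independent of $P$.

We have $F\le G$ and $W\subset R(G)$. Any point of $P\cap B$ lies in $L(G)$ and is joined to $W$ by a free path. Finally, $G\subset\Lambda(P)$ for every $P$, so each $(p,q)\in F\times G$ satisfies $p\leadsto q$ or $q\leadsto p$. These alternatives are closed and exclusive, and $F\times G$ is connected. Thus $(F,G)$ is a Reeb pair.

*Proof of the Claim.* Suppose that a road $\ell_0\subset\{|\operatorname{Im}|\le C\}$ misses $J_P$. Put $K=K_C^+\cup K_C^-$.

*(i) Every closed segment $s\subset P\cap\overline B$ satisfies $\Lambda(s)\subset K$.*

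Since $\Lambda(s)\subset J_P$, Lemma 4(2) shows that only finitely many iterates of $s$ meet $\ell_0$. Following one point of $s$, we see that $H^ns$ is above $\ell_0$ for all large $n$, or below $\ell_0$ for all large $n$. Its accumulation set as $n\to+\infty$ is invariant, so it lies in $K_C^+$ or $K_C^-$. The same holds as $n\to-\infty$.

*(ii) Some free arc from $P$ to $W$ misses $K$.*

Choose a road made of a left ray in $L(F)\cup P$, a free arc $\beta\subset B$ from $P$ to $W$, and a right ray in $W$. Apply Lemma 6 to this road and $C$. Let $E_1\subset U_P$ and $E_2\subset W$ be the unions of the images of the two rays under $H^n$, $|n|\le\nu$. They are disjoint closed sets. Put
$$Y=\{\mu=0\}\cap\bigcup_{|n|\le\nu}H^n\beta .$$

Some component of $Y$ meets both $E_1$ and $E_2$. Otherwise, by (T2), the set $\{\mu=0\}$ would be covered by two disjoint closed sets $E_1\cup Y_1$ and $E_2\cup Y_2$. Each lies in a band and is bounded on one side, so neither separates very high points from very low ones. But $\{\mu=0\}$ does separate them, contrary to (T1).

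The iterates of $\beta$ are disjoint, so this component is a subarc of one of them. It misses $K$. It lies in $B$, so it meets $E_1$ in $\operatorname{Orb}P$. An iterate of it therefore contains a free arc $\beta'$ missing $K$, from a point $z\in P\cap B$ to a point $z'\in W$.

*(iii) The contradiction.*

Follow a segment from $z$ to a point of $F\cap P$, and stop at the first point $w\notin B$. Put $s=[z,w]\subset P\cap\overline B$. By (i) and (ii), $\beta'$ has a free closed disc neighbourhood $D$ meeting only finitely many iterates of $s$. Since $D$ meets $W$, we have $\operatorname{Orb}D\subset B$.

Let $\phi$ be a homeomorphism supported in $D$ with $\phi(z)=z'$. Define $\Phi=H^n\phi H^{-n}$ on each $H^nD$, and $\Phi=\mathrm{id}$ elsewhere. This is a bijection commuting with $H$, so $\Phi(s)$ is free. Its restriction to $s$ is continuous, because only finitely many of the discs meet $s$. Hence $\Phi(s)$ is a free path from $z'\in W$ to $\Phi(w)=w$. This contradicts $w\notin B$. ∎

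**Proposition 9.** *We have $d\ge2$. The Reeb pairs form a sequence $(F_k,G_k)_{k\in\mathbb Z}$ with $G_k\le F_{k+1}$, and $\tau$ shifts this sequence by $d$. The successive vertices of any lifted geodesic can be numbered so that $x_k$ lies in the inside $O_k$ of $(F_k,G_k)$.*

*Proof.* **Existence.** Let $c_j\ge0$ be the bound in Lemma 4(2) for the band $\{|\operatorname{Im}|\le j\}$. Put
$$W=\operatorname{Orb}\ \bigcup_{j\ge1}\{|\operatorname{Im}z|<j,\ \operatorname{Re}z>c_j\}.$$
This set is connected, since each iterate of the union is connected and contains the far right. Suppose that $|\operatorname{Im}z|\le i$ and that a free path joins $z$ to $W$. By Lemma 1, $z$ is at $\rho$-distance at most 2 from a point of the $j$-th half-strip, for some $j$. So $\operatorname{Re}z>c_j-c_{\max(i,j)}\ge-c_i$. Thus Lemma 8 applies and gives a Reeb pair.

**Order.** Let $(F,G)$ be a Reeb pair and $X$ any wall. The open sets $L(X)$ and $R(X)$ are disjoint and invariant, so we cannot have both $F\cap L(X)\ne\emptyset$ and $G\cap R(X)\ne\emptyset$. That is,
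$$X\le F\quad\text{or}\quad G\le X.\tag{2}$$
Let $(F',G')$ be another Reeb pair. If neither $G\le F'$ nor $G'\le F$, then (2) gives $F\le F'\le F$ and $G\le G'\le G$, so the pairs coincide. The Reeb pairs are therefore totally ordered, and their insides are disjoint. By $(**)$, only finitely many lie between two given ones. Also (2) gives $G\le\tau F$. So the pairs form a sequence indexed by $\mathbb Z$, which $\tau$ shifts by some $d'\ge1$.

**Counting.** Apply Lemma 8 to $W=R(F_{k+1})$. This is allowed, since no free path joins $W$ to $L(F_k)$. We obtain a pair $(F_j,G_j)$ with $j\le k$, and a free path from $L(G_j)$ to $R(F_{k+1})$. A free path cannot cross a Reeb pair, so $j=k$.

Thus some free connected open set $D_k$ meets both $G_k$ and $F_{k+1}$. Since $(F_k,G_k)$ is a Reeb pair, there is a point $y_k\in D_k\cap\operatorname{Orb}D_{k-1}$. Make these choices periodically, so that $y_{k+d'}=y_k+1$. Each $y_k$ is joined by a free path to an iterate of $y_{k+1}$. Lemma 1 gives
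$$\rho(y_0,y_0+q)\le\max(2,qd')\qquad(q\ge1).$$
For $q=2$, inequality (1) gives $d'\ge2$. For $q=1$, Lemma 4(1) then gives $d\le d'$.

Conversely, a lifted geodesic has $d$ vertices per period, and by $(**)$ it has a vertex in every $O_k$. So $d=d'$, and the vertices correspond bijectively to the sets $O_k$. Successive vertices lie in successive sets $O_k$, because a free path cannot cross a Reeb pair. ∎

### Proof of (A)

We show that the minimal Reeb components are exactly the projections of the Reeb pairs, with the same signs.

Let $(F,G)$ be a Reeb pair with inside $O$. Since $d\ge2$, the integer translates of $F$ and $G$ are pairwise disjoint. These walls are narrow, so $\Pi$ embeds them as disjoint closed subsets of $A$, and $O(\Pi F,\Pi G)=\Pi O$. If $P\subset L(G)$ and $Q\subset R(F)$, then $H^nP\cap Q\subset O$. Hence $(\Pi F,\Pi G)$ is a Reeb component. It is minimal: a closed connected subset of a wall that accumulates on $N$ and $S$ meets every road, so it is the whole wall.

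Conversely, let $(F',G')$ be a minimal Reeb component. Every essential loop meets $G'$. So the component $\Omega$ of $A\setminus G'$ containing $F'$ lifts homeomorphically, and it is $h$-invariant. Each lift of $\Omega$ is either invariant or free. It cannot be free, by Lemma 4(1) applied to a path in $\Omega$ from a point to its image.

Each lift $F$ of $F'$ is therefore invariant, narrow and separating. It contains the wall of $L(F)$, and by minimality it equals that wall. The same holds for the lifts of $G'$.

Choose consecutive lifts $F\le G\le\tau F$, and put $O=R(F)\cap L(G)$. If $P,Q$ are small discs about $p\in F$ and $q\in G$, their nontrivial integer translates miss $O$. So an orbit in $\Pi O$ joining $\Pi P$ and $\Pi Q$ lifts to an orbit joining $P$ and $Q$. The transit times tend to infinity as the discs shrink, since $p$ and $q$ lie in different orbits. Hence $(F,G)$ is a Reeb pair. Proposition 9 now gives (A). ∎

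Proposition 7 gives all of (B) except the equality of adjacent types, which is proved below.

## 6. Reading the word on a geodesic

Fix a geodesic. By Schoenflies' theorem, we may conjugate $h$ at the outset so that it is the unit circle. Its lift is $\mathbb R$, with vertices $x_k\in O_k$ and pieces $I_k=[x_k,x_{k+1}]$. We use two symmetries: time reversal, and the reflection $z\mapsto-\bar z$.

The free arc $I_k$ meets $G_k$ and $F_{k+1}$ at interior points, so it lies in $R(F_k)\cap L(G_{k+1})$. It follows that
$$(-\infty,x_k]\subset L(G_k)\subset L(F_{k+1}),\qquad [x_{k+1},\infty)\subset R(F_{k+1})\subset R(G_k).\tag{3}$$
Hence the other iterates of $I_k$ can meet $\mathbb R$ only in $I_{k-1}\cup I_{k+1}$, and the orbit of a vertex meets $\mathbb R$ only once.

Let $D_k=(x_k,x_{k+1})\times(-\delta,\delta)$, with $\delta$ small enough that these rectangles are free. Suppose $\varepsilon_k=1$. A positive iterate of $D_{k-1}$ meets $D_k$. By Franks' lemma, for $n\ge1$ the open set $H^nD_k\subset R(F_k)$ misses both $D_{k-1}$ and $D_k$. With (3), this gives, for $\varepsilon_k=1$ and $n\ge1$,
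$$H^n(D_k\cup I_k)\cap(-\infty,x_{k+1}]=\emptyset,\qquad H^n[x_k,\infty)\cap(-\infty,x_k]=\emptyset.\tag{4}$$
The arc $I_{k-1}\cup I_k$ meets $F_k$ and $G_k$, so it is not free. Thus $HI_{k-1}$ meets $I_k$ when $\varepsilon_k=1$.

We also need an elementary remark. The line $H^n\mathbb R$ stays at bounded distance from $\mathbb R$, and $H^n$ preserves the upper end. Therefore:

**(W)** As $t$ runs through $\mathbb R$, the argument of $H^nt-x$ changes by $+\pi$ if $H^{-n}x$ is above $\mathbb R$, and by $-\pi$ if it is below.

### The orbits of the vertices

Suppose $\varepsilon_k=1$. We show that $\omega(x_k)=\omega(G_k)$. The other three assertions about vertices in (C) follow by symmetry.

By Proposition 7, some round disc in $D_k$ meets $G_k$, and does so only in $G_k^\circ$. Within this disc, follow a segment from $L(G_k)$ until it first reaches a point $q\in G_k$. Let $s$ be the segment from $x_k$ to $q$, and let $c$ be a path from $q$ back to $x_k$ in $L(G_k)\cup\{q\}$.

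For $n\ge1$, the path $H^ns$ misses $(-\infty,x_{k+1}]$ by (4), and $H^nc$ misses $[x_{k+1},\infty)$ by (3). If $H^nx_k$ and $H^nq$ were on opposite sides of $\mathbb R$, the loop $H^n(sc)$ would wind once about $x_{k+1}$. Then the fixed loop $sc$ would wind about $H^{-n}x_{k+1}$, which is impossible for large $n$. Hence $\omega(x_k)=\omega(q)=\omega(G_k)$.

### Adjacent borders

Call $I_k$ a *sink* if $(\varepsilon_k,\varepsilon_{k+1})=(1,-1)$, a *source* if $(\varepsilon_k,\varepsilon_{k+1})=(-1,1)$, and a *passage* otherwise.

For a sink, (4) and its reflection show that $H^nI_k$ misses $\mathbb R$ for $n\ge1$. So
$$\omega(G_k)=\omega(x_k)=\omega(x_{k+1})=\omega(F_{k+1}).$$
Sources follow by time reversal.

For a passage, we may assume $\varepsilon_k=\varepsilon_{k+1}=1$. By (3) and (4), $H^n(-\infty,x_k]$ misses $[x_{k+1},\infty)$, and $H^n[x_k,\infty)$ misses $(-\infty,x_{k+1}]$. The argument of $H^nt-x_{k+1}$ therefore changes by $-\pi$ if $H^nx_k$ is above $\mathbb R$, and by $+\pi$ if it is below. By (W), the points $H^nx_k$ and $H^{-n}x_{k+1}$ lie on opposite sides of $\mathbb R$. So $\omega(G_k)\ne\alpha(F_{k+1})$.

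In every case $G_k$ and $F_{k+1}$ have the same type. This completes (B).

### The index

We first show that **for a sink, $HI_k$ is above $\mathbb R$ if and only if $v_k=1$**.

Let $u$ be the last point of $I_{k-1}$ with $Hu\in I_k$. The interval $I=(u,x_{k+1}]$ is free and meets $G_k$, so it lies in $R(F_k)$. Thus $(u,x_k]\subset O_k$. The positive iterates of $(u,x_k]$ miss $I_{k-1}$ and $I_k$ by freeness, and they miss the rest of $\mathbb R$ by (3). So $H^nI$ misses $\mathbb R$ for $n\ge1$. It contains $H^nI_k$, and its closure contains $H^nu\in H^{n-1}I_k$. All the arcs $H^nI_k$, $n\ge1$, therefore lie on the same side of $\mathbb R$, namely the side of $\omega(x_k)=\omega(G_k)$.

By time reversal, for a source, $H^{-1}I_k$ is below $\mathbb R$ if and only if $v_k=1$.

Let $\theta(t)$ be a continuous argument of $\xi(t)=Ht-t$. The vector $\xi(x_k)$ is not real. Let $\theta_k$ be the argument of the real number $\varepsilon_k$ that is nearest to $\theta(x_k)$. We claim that
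$$\theta_{k+1}-\theta_k=\frac\pi2\,v_k(\varepsilon_k-\varepsilon_{k+1}).\tag{5}$$

- *Passage.* By (4) or its reflection, $\xi$ never points in the direction $-\varepsilon_k$ on $I_k$. So $\theta_{k+1}=\theta_k$.
- *Sink.* On $I_k$, the imaginary part of $\xi$ has sign $v_k$. So $\theta_{k+1}-\theta_k=\pi v_k$.
- *Source.* Let $p(t)$ be the point of $I_k$ nearest to $t\in\mathbb R$, and consider $Ht-p(t)$, which equals $\xi$ on $I_k$. For $t\ge x_{k+1}$ it avoids $(-\infty,0]$, by (4), so its argument tends to $\theta_{k+1}$ as $t\to+\infty$. Symmetrically, its argument tends to $\theta_k$ as $t\to-\infty$. Since $H\mathbb R$ misses $I_k$, we can deform $p$ to the constant $x_k$ without changing this variation. By (W), $\theta_{k+1}-\theta_k=-\pi v_k$.

Summing (5) over a period shows that the loop $\xi|_{[0,1]}$ has winding number $\frac14\sum_kv_k(\varepsilon_k-\varepsilon_{k+1})$.

If $\xi(t)$ is real, then $t$ and $Ht$ lie in adjacent pieces, so $|\xi(t)|\le1$ because $d\ge2$. Also $\xi(t)\notin\mathbb Z$, since $h$ has no fixed point in $A$. Thus $\xi$ takes its values in the star-shaped domain $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$. On this domain the entire function $(e^{2\pi iz}-1)/z$ has no zero. In the identity
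$$h(\Pi t)-\Pi t=\Pi(t)\cdot\xi(t)\cdot\frac{e^{2\pi i\xi(t)}-1}{\xi(t)},$$
the first factor therefore has winding number 1 and the last has winding number 0. This proves (D).

### The horizontal arrows

Suppose $\varepsilon_k=1$. We saw that $HI_{k-1}$ meets $I_k$, so $h\gamma_{k-1}$ meets $\gamma_k$. By (3) and (4), $HI_k$ can meet $\mathbb R$ only in the interior of $I_{k+1}$, and only if $I_k$ is a passage. So if $h\gamma_k$ met $\gamma_{k-1}$, we would have $d=2$ and $\varepsilon_1=\varepsilon_2$. Then (D) would give $\operatorname{ind}h=1$ with $d=2$, contrary to the hypothesis.

The case $\varepsilon_k=-1$ is symmetric. This completes (C) and the proof of the Theorem. ∎

**Remark.** In [4] the module is also described as the least number of *translation domains* whose union separates $0$ from $\infty$. These are invariant open discs on which the map is conjugate to a translation. We have not used this description, but it is easily recovered. As in the proof of (A), a translation domain of $h$ lifts to translation domains of $H$. Such a domain contains no pair $p\leadsto q$, so it meets at most one wall $G_k$. At least $d$ domains are therefore needed. Conversely, Brouwer's plane translation theorem, in the form recalled in [3, §2.2], puts every free arc in a translation domain of $H$. One containing $I_k$ lies in $R(F_k)\cap L(G_{k+1})$, so it projects injectively, and $d$ domains suffice.
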